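\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\vct}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Reg}{Reg}

\title{Breaking the One-Half Barrier: Self-Certifying Repair\\ for Three-Player Approximate Nash Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best known polynomial-time algorithm for three-player games computes a $(1/2+\delta)$-approximate Nash equilibrium. The value $1/2$ is also the limit of the classical reduction to two players, even if the two-player game is solved exactly. We break this barrier. For every fixed $\delta>0$, we give a deterministic polynomial-time algorithm that computes a $(5/12+\delta)$-approximate Nash equilibrium of any three-player game with payoffs in $[0,1]$. We build on the history-aware repair of Tang, Ding, and Fang, whose guarantee applies only to a very large number of players. Each round of our algorithm solves a symmetric zero-sum game, so that the profile being added is its own dual certificate. A potential function redeems this certificate against all later rounds and bounds any prescribed weighted average of the three regrets. Sperner's lemma then provides weights for which every player meets the bound. The analysis is elementary and uses no computer assistance.
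\end{abstract}

\section{Introduction}\label{sec:intro}

Every finite game has a Nash equilibrium~\cite{Nash51}, but finding one is $\mathsf{PPAD}$-hard~\cite{DGP09,CDT09}, and with three players the exact problem is $\mathsf{FIXP}$-complete~\cite{EY10}. It is therefore natural to allow each player a regret of $\varepsilon$, on a scale where payoffs lie in $[0,1]$. For a fixed number of players, any constant $\varepsilon>0$ can be reached in quasipolynomial time~\cite{LMM03}. Under the exponential time hypothesis for $\mathsf{PPAD}$, some constant cannot be reached in polynomial time~\cite{Rub16}. The task is to find out which constants can.

For two players, the error $1/2$ is attained with supports of size two~\cite{DMP06}. Bosse, Byrka, and Markakis~\cite{BBM10} obtained about $0.364$ by starting from an auxiliary zero-sum game. Tsaknakis and Spirakis~\cite{TS08} obtained $0.3393$ by descending on the maximum regret and then mixing the stationary point with its dual solution. Refinements of the last step gave $1/3$~\cite{DFM23} and recently about $0.309$ (see~\cite{LL26} and the account in~\cite{TDF26}). For symmetric two-player games, Soleymani, Jaillet, and Farina~\cite{SJF26} reach $1-1/\sqrt2$. The descent-based bounds hold up to an arbitrarily small additive constant.

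Progress for three players has been slower. Until recently, the best bounds came from one-player extension~\cite{BGR08,HRS08,BBM10}, which turns a two-player error $\alpha$ into a three-player error $1/(2-\alpha)$. This is never below $1/2$, however good the two-player algorithm is. Li, Li, and Deng~\cite{LLD26} went beyond the values that extension currently gives. Their LegoNE system found a direct algorithm with error $1/2+\delta$ and certified it by computer. To our knowledge this is the best guarantee to date.

Two recent papers study games with many players. Deng, Li, Wang, and Zhang~\cite{DLWZ26} give conditional lower bounds showing that the achievable error tends to one as the number $m$ of players grows. Tang, Ding, and Fang~\cite{TDF26} achieve error $1-\sigma/m$ for every $\sigma$ below a constant $\sigma_\star\approx1.5867$, once $m$ is large enough. Their algorithm repairs the profile many times and keeps the dual certificates of earlier repairs in use. Its analysis needs interaction terms of order $1/m$ to be negligible. The resulting cutoff exceeds $10^7$ players, and below the cutoff the algorithm returns the classical $(1-1/m)$-approximation. Thus neither paper addresses the following question.

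\begin{quote}\emph{Can an approximate Nash equilibrium of a three-player game, with a constant error strictly below $1/2$, be computed in polynomial time?}\end{quote}

We show that it can.

\subsection{Our Result}

Our algorithm is called \textbf{S}elf-\textbf{C}ertifying \textbf{R}epair with \textbf{H}istory (\textbf{SCRH}).

\begin{theorem}[Approximate Nash Equilibria in Three-Player Games]\label{thm:main}
Fix $\delta>0$. Given a three-player normal-form game with rational payoffs in $[0,1]$, Algorithm~\ref{alg:main} deterministically computes a rational $(5/12+\delta)$-approximate Nash equilibrium in time polynomial in the bit length of the game.
\end{theorem}

The degree of the polynomial depends on $\delta$. Table~\ref{tab:bounds} compares the guarantee with earlier ones. The constant $5/12$ is the best that our certificates imply (Proposition~\ref{prop:sharp}). We do not claim that it is optimal among all polynomial-time algorithms.

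\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Method & Error for three players\\
\midrule
Small supports~\cite{BGR08,HRS08} & $2/3$\\
One-player extension of~\cite{DFM23} & $3/5+\delta$\\
One-player extension of~\cite{LL26} & $0.5916+\delta$\\
LegoNE~\cite{LLD26} & $1/2+\delta$\\
Theorem~\ref{thm:main} & $5/12+\delta\approx0.4167+\delta$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time guarantees for three-player games.}\label{tab:bounds}
\end{table}

\subsection{Overview of Our Techniques}

We take our main idea from Tang, Ding, and Fang~\cite{TDF26}. A dual solution of a linearized descent problem consists of deviations that keep their value when any one opponent changes strategy. If these deviations are mixed into the profile and remembered, they continue to help in later rounds, and a potential function can keep the account. Three new ingredients make this work for three players. Our proofs do not use any result of~\cite{TDF26}.

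\paragraph{Self-Certifying Repair.}
The algorithm of~\cite{TDF26} chooses in each round between the primal solution (descent) and the dual solution (repair). We replace the linearized problem by a \emph{symmetric} zero-sum game, in which one profile is optimal for both sides. That profile responds well to the history, and it also carries a certificate valid against every profile that may be added later. Making a game zero-sum by subtracting the opponents' payoffs is an idea of Bosse et al.~\cite{BBM10}. The game solved in each round is, up to regularization, a zero-sum polymatrix game in the sense of~\cite{CCDP16}.

\paragraph{A Potential Function.}
The output is the average of the profiles of all rounds, so each player in effect draws a round independently. As in Conitzer's analysis of fictitious play~\cite{Con09}, responding to the history protects the player whose round is the latest. The certificates also protect the player whose round is in the middle. To prove this, we test the certificate of each round against the average of all later rounds. We weight the history so that these tests telescope exactly (Subsection~\ref{subsec:potential}).

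\paragraph{Balancing the Players.}
A certificate controls only a weighted sum over the players. In~\cite{TDF26} the weights change from round to round, and a large number of players keeps the resulting errors small. We instead fix the weights for an entire run. A small quadratic regularizer makes the output Lipschitz in these weights, and Sperner's lemma shows that some point of a polynomial-size grid of weights satisfies all three players. This step is in the spirit of Negishi's adjustment of welfare weights~\cite{Neg60}.

\paragraph{Organization of the Paper.}
Section~\ref{sec:pre} fixes notation and states the tools we cite. Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:analysis} states the guarantees of its parts, explains the constant $5/12$, and derives Theorem~\ref{thm:main}. Section~\ref{sec:proofs} proves these guarantees, and Section~\ref{sec:conclusion} concludes.

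\section{Problem Setup and Preliminaries}\label{sec:pre}

Player $i\in\{1,2,3\}$ has a nonempty finite action set $A_i$ and an explicitly listed payoff function $u_i:A_1\times A_2\times A_3\to[0,1]\cap\mathbb Q$. We extend $u_i$ trilinearly to $\mathbb R^{A_1}\times\mathbb R^{A_2}\times\mathbb R^{A_3}$. We regard the action sets as disjoint, put $n=|A_1|+|A_2|+|A_3|$, and write $B$ for the bit length of the input. The set of mixed profiles is
\[
K=\Delta(A_1)\times\Delta(A_2)\times\Delta(A_3)\subset\mathbb R^n,
\]
where $\Delta(A)$ is the set of probability distributions on $A$. The unit vector of action $p$ is $\vct e_p\in\mathbb R^n$. Averages of profiles are taken in $\mathbb R^n$, so they are again profiles of independent mixed strategies. The regrets at $\vct x\in K$ are
\[
r_i(\vct x)=\max_{\vct a_i\in\Delta(A_i)}u_i(\vct a_i,\vct x_{-i})-u_i(\vct x),
\qquad \Reg(\vct x)=\max_i r_i(\vct x).
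\]
The profile $\vct x$ is an \emph{$\varepsilon$-approximate Nash equilibrium} if $\Reg(\vct x)\le\varepsilon$.

Let $\Delta_3$ be the set of probability vectors on the players. For $\vct\lambda\in\Delta_3$, define a trilinear form on $\mathbb R^n$ by
\begin{equation}\label{eq:form}
\begin{aligned}
U_{\vct\lambda}(\vct a;\vct b,\vct c)={}&\tfrac{\lambda_1}2\bigl[u_1(\vct a_1,\vct b_2,\vct c_3)+u_1(\vct a_1,\vct c_2,\vct b_3)\bigr]\\
&+\tfrac{\lambda_2}2\bigl[u_2(\vct b_1,\vct a_2,\vct c_3)+u_2(\vct c_1,\vct a_2,\vct b_3)\bigr]\\
&+\tfrac{\lambda_3}2\bigl[u_3(\vct b_1,\vct c_2,\vct a_3)+u_3(\vct c_1,\vct b_2,\vct a_3)\bigr].
\end{aligned}
\end{equation}
This is the expected payoff of a player drawn from $\vct\lambda$ who follows $\vct a$, when her opponents follow $\vct b$ and $\vct c$ in random order. We omit the subscript when $\vct\lambda$ is fixed.

\begin{lemma}[The Weighted Form]\label{lem:form}
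The form $U_{\vct\lambda}$ is symmetric in its last two arguments and takes values in $[0,1]$ on $K^3$. For every $\vct x\in K$,
\begin{equation}\label{eq:weighted-regret}
\sum_i\lambda_ir_i(\vct x)=\max_{\vct a\in K}U_{\vct\lambda}(\vct a;\vct x,\vct x)-U_{\vct\lambda}(\vct x;\vct x,\vct x).
\end{equation}
Suppose that $\vct a,\vct b,\vct c,\vct a',\vct b',\vct c'$ have $\ell_1$-norm at most $3$, and that each of $\|\vct a-\vct a'\|_1$, $\|\vct b-\vct b'\|_1$, $\|\vct c-\vct c'\|_1$, $\|\vct\lambda-\vct\lambda'\|_\infty$ is at most $D$. Then
\begin{equation}\label{eq:form-lip}
|U_{\vct\lambda}(\vct a;\vct b,\vct c)-U_{\vct\lambda'}(\vct a';\vct b',\vct c')|\le27D.
\end{equation}
\end{lemma}

\begin{proof}
Symmetry and the range are immediate from~\eqref{eq:form}. We have $U_{\vct\lambda}(\vct a;\vct x,\vct x)=\sum_i\lambda_iu_i(\vct a_i,\vct x_{-i})$, and the three blocks of $\vct a$ can be optimized separately. This gives~\eqref{eq:weighted-regret}.

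Each coefficient $U_{\vct\lambda}(\vct e_p;\vct e_q,\vct e_r)$ is either zero or $\lambda_i/2$ times one payoff entry. Replacing $\vct\lambda$ by $\vct\lambda'$ therefore changes the value by at most $27D/2$. Replacing the three arguments one at a time changes it by at most $9D/2$ each.
\end{proof}

We use the following two classical results. For a positive integer $G$, let
\[
\Lambda_G=\{\vct\lambda\in\Delta_3:G\vct\lambda\in\mathbb Z^3\}.
\]
This is the vertex set of the standard triangulation of $\Delta_3$ into $G^2$ triangles.

\begin{lemma}[Sperner's Lemma~\cite{Spe28}]\label{lem:sperner}
Give each $\vct\lambda\in\Lambda_G$ a label $i\in\{1,2,3\}$ with $\lambda_i>0$. Then there are three points of $\Lambda_G$, pairwise at $\ell_\infty$-distance $1/G$, that carry all three labels.
\end{lemma}

\begin{lemma}[Convex Quadratic Programming~\cite{KTK80}]\label{lem:qp}
Consider minimizing a convex quadratic function subject to linear inequalities, with rational data. If the program is feasible and bounded below, an exact rational minimizer can be computed in time polynomial in the bit length of the data.
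\end{lemma}

\section{The SCRH Algorithm}\label{sec:algo}

Algorithm~\ref{alg:main} performs one \emph{run} for each weight vector on a grid. A run has $N$ rounds. Round $t$ produces a profile $\vct y^{(t)}\in K$, and the run returns the average of these profiles.

\begin{algorithm}[ht]
\caption{\textbf{S}elf-\textbf{C}ertifying \textbf{R}epair with \textbf{H}istory (\textbf{SCRH})}\label{alg:main}
\begin{algorithmic}[1]
\Require A rational three-player game and a fixed $\delta>0$.
\State Choose $N$ and $G$ by~\eqref{eq:controls}.
\For{each $\vct\lambda\in\Lambda_G$}
  \State Initialize the history $H_1\gets0$.
  \For{$t=1,\dots,N$}
    \State Form $Q_t$, $\vct h_t$, and $M_t$ by~\eqref{eq:linearized} and~\eqref{eq:data}.
    \State Compute the unique solution $\vct y^{(t)}\in K$ of~\eqref{eq:repair}.
    \State Compute $H_{t+1}$ by~\eqref{eq:history}.
  \EndFor
  \State Set $\vct x(\vct\lambda)\gets\frac1N\sum_{t=1}^N\vct y^{(t)}$.
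\EndFor
\State \Return a profile $\vct x(\vct\lambda)$, $\vct\lambda\in\Lambda_G$, of smallest maximum regret.
\end{algorithmic}
\end{algorithm}

\subsection{Linearized Self-Certifying Repair}

Fix $\vct\lambda$. In round $t$ we linearize the game by letting one opponent follow an earlier round. This gives the bilinear form
\begin{equation}\label{eq:linearized}
Q_t(\vct a,\vct b)=2\sum_{r<t}U(\vct a;\vct b,\vct y^{(r)}).
\end{equation}
By Lemma~\ref{lem:form},
\begin{equation}\label{eq:Q-range}
0\le Q_t(\vct a,\vct b)\le2(t-1)\qquad(\vct a,\vct b\in K).
\end{equation}
The history is a linear functional $H_t$ on $\mathbb R^n$, defined in the next subsection. Put $\kappa_t=(N-t)(N-t+1)$. Define a vector $\vct h_t$ and a skew-symmetric matrix $M_t$ by
\begin{equation}\label{eq:data}
\ip{\vct h_t}{\vct a}=H_t(\vct a),\qquad
\ip{\vct a}{M_t\vct b}=\kappa_t\bigl[Q_t(\vct a,\vct b)-Q_t(\vct b,\vct a)\bigr].
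\end{equation}
The new profile $\vct y^{(t)}$ is the point $\vct y\in K$ satisfying
\begin{equation}\label{eq:repair}
\ip{\vct h_t+M_t\vct y-\vct y}{\vct a-\vct y}\le0\qquad\text{for all }\vct a\in K.
\end{equation}

Without the regularizing term $-\vct y$ in the first argument, \eqref{eq:repair} would say that $\vct y$ is optimal in the zero-sum game on $K\times K$ in which $\vct y$ pays $\vct a$ the amount
\[
H_t(\vct a)-H_t(\vct y)+\kappa_t\bigl[Q_t(\vct a,\vct y)-Q_t(\vct y,\vct a)\bigr].
\]
This payment is antisymmetric in $(\vct a,\vct y)$. Hence the same profile is optimal for both sides, which is why we call the step self-certifying.

\subsection{Retention of History}

The history starts at $H_1=0$ and is updated by
\begin{equation}\label{eq:history}
H_{t+1}(\vct a)=H_t(\vct a)+2(N-t)\,Q_t(\vct a,\vct y^{(t)}).
\end{equation}
The factor $N-t$ is the number of rounds still to come. The factor $2$ records that each of them contributes twice: once by playing against $\vct y^{(t)}$, and once by being played against by $\vct y^{(t)}$.

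\subsection{Fixed Control Parameters}

Let
\begin{equation}\label{eq:controls}
N=\text{the least even integer}\ge\max\{6,3/\delta\},\qquad C=162\,nN^3,\qquad G=2NC^N.
\end{equation}
Thus $N$ depends only on $\delta$, and $G$ is polynomial in $n$.

\section{Analysis of the Algorithm}\label{sec:analysis}

We state four guarantees and combine them in Subsection~\ref{subsec:combine}. They are proved in Section~\ref{sec:proofs}.

\subsection{A Single Repair}

\begin{proposition}[Guarantee for One Repair]\label{prop:repair}
For every $\vct\lambda\in\Delta_3$ and every round $t$, condition~\eqref{eq:repair} has exactly one solution $\vct y^{(t)}\in K$. For all $\vct a\in K$, it satisfies
\begin{equation}\label{eq:certificate}
H_t(\vct a)-H_t(\vct y^{(t)})+\kappa_t\bigl[Q_t(\vct a,\vct y^{(t)})-Q_t(\vct y^{(t)},\vct a)\bigr]\le3.
\end{equation}
\end{proposition}

We call~\eqref{eq:certificate} the \emph{certificate} of round $t$. Its terms can be of order $N^3$, so the constant on the right is a negligible error. Because it holds for all $\vct a$, it applies to profiles that are not yet known in round $t$.

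\subsection{Derivation of the Potential Function and the Approximation Constant}\label{subsec:potential}

Suppose that the three players draw distinct rounds, and let $t$ be the middle one. The total payoff to the players holding the middle and the latest round, summed over all such draws, is
\begin{equation}\label{eq:W}
W_t=\sum_{s>t}\bigl[Q_t(\vct y^{(s)},\vct y^{(t)})+Q_t(\vct y^{(t)},\vct y^{(s)})\bigr].
\end{equation}
The second term is the difficult one, since $\vct y^{(t)}$ is chosen before the profile $\vct y^{(s)}$ that it faces. The certificate lets us replace the second term by another copy of the first, at a price measured by $H_t$. To track that price, define the average of the remaining rounds and the potential by
\begin{equation}\label{eq:potential}
\vct z^{(t)}=\frac1{N-t+1}\sum_{s=t}^N\vct y^{(s)},\qquad
\Phi_t=H_t(\vct z^{(t)})+\sum_{r=t}^NW_r .
\end{equation}
These quantities appear only in the analysis. The initial value $\Phi_1$ is a lower bound on the scaled payoff of the output. The final value $\Phi_N$ is nearly the maximum of $H_N$ over $K$. The choices of $\kappa_t$ and of the weights in~\eqref{eq:history} make the potential nonincreasing, up to the regularization error. This leads to the following bound.

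\begin{proposition}[Weighted Guarantee]\label{prop:weighted}
For every $\vct\lambda\in\Delta_3$,
\[
\sum_i\lambda_i\,r_i(\vct x(\vct\lambda))\le\frac5{12}+\frac2N .
\]
\end{proposition}

The continuous-time picture explains the constant. Rescale the rounds to times in $[0,1]$. The later of the two opponents' times has density $2\theta$. Of whatever a deviation earns at time $\theta$, the history guarantees the player a multiple $2(1-\theta)$. Only the times $\theta>1/2$ leave a shortfall, and its total is at most
\[
\int_{1/2}^1(2\theta-1)\,2\theta\,d\theta=\frac5{12}.
\]
Without the certificates the multiple would be $1-\theta$, and the same calculation would give the classical $2/3$.

\subsection{Dependence on the Weights and Running Time}

\begin{proposition}[Lipschitz Dependence on the Weights]\label{prop:lipschitz}
For all $\vct\lambda,\vct\lambda'\in\Delta_3$ and every player $i$,
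\[
|r_i(\vct x(\vct\lambda))-r_i(\vct x(\vct\lambda'))|\le2C^N\|\vct\lambda-\vct\lambda'\|_\infty .
\]
\end{proposition}

\begin{proposition}[Bit Complexity]\label{prop:runtime}
For fixed $\delta$, Algorithm~\ref{alg:main} can be executed in exact rational arithmetic in time $B^{O_\delta(1)}$.
\end{proposition}

\subsection{Combination of the Guarantees}\label{subsec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\varepsilon=5/12+2/N$. By Proposition~\ref{prop:weighted}, for each $\vct\lambda\in\Lambda_G$ there is a player $i$ with
\[
\lambda_i>0\qquad\text{and}\qquad r_i(\vct x(\vct\lambda))\le\varepsilon .
\]
Label $\vct\lambda$ with such a player. Lemma~\ref{lem:sperner} gives points $\vct\lambda^1,\vct\lambda^2,\vct\lambda^3\in\Lambda_G$, pairwise at distance $1/G$, such that $\vct\lambda^i$ has label $i$. By Proposition~\ref{prop:lipschitz} and~\eqref{eq:controls}, every player $i$ satisfies
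\[
r_i(\vct x(\vct\lambda^1))\le r_i(\vct x(\vct\lambda^i))+\frac{2C^N}{G}\le\frac5{12}+\frac3N\le\frac5{12}+\delta .
\]
The algorithm examines $\vct x(\vct\lambda^1)$ and returns a profile whose maximum regret is no larger. Proposition~\ref{prop:runtime} gives the running time and shows that the output is rational.
\end{proof}

\section{Guarantees of Repair, Potential and Running Time}\label{sec:proofs}

\subsection{Proofs for the Repair Step}

We first isolate the properties of~\eqref{eq:repair} that depend only on skew-symmetry.

\begin{lemma}[Regularized Skew-Symmetric Problems]\label{lem:skew}
Let $\vct h\in\mathbb R^n$ and let $M$ be a skew-symmetric $n\times n$ matrix. There is a unique $\vct y\in K$ such that
\begin{equation}\label{eq:vi}
\ip{\vct h+M\vct y-\vct y}{\vct a-\vct y}\le0\qquad\text{for all }\vct a\in K.
\end{equation}
Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
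\item If $\vct y'$ is the solution for another such pair $(\vct h',M')$, then
\[
\|\vct y'-\vct y\|_1\le n\,\|\vct h'-\vct h+(M'-M)\vct y\|_\infty .
\]
\item If $\vct h$ and $M$ are rational, then $\vct y$ is rational and can be computed in time polynomial in their bit length.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Existence.} Let $\Pi_K$ be the Euclidean projection onto $K$. Condition~\eqref{eq:vi} says exactly that $\vct y=\Pi_K(\vct h+M\vct y)$. The right side is a continuous self-map of $K$, so a solution exists by Brouwer's theorem.

\emph{Stability and uniqueness.} Let $\vct y,\vct y'$ be any solutions for the two pairs, and put $\vct d=\vct y'-\vct y$. Test the condition for $\vct y$ at $\vct y'$, test the condition for $\vct y'$ at $\vct y$, and add. This gives
\[
\ip{\vct h-\vct h'+M\vct y-M'\vct y'+\vct d}{\vct d}\le0 .
\]
Now $M\vct y-M'\vct y'=(M-M')\vct y-M'\vct d$ and $\ip{M'\vct d}{\vct d}=0$. Hence
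\[
\frac{\|\vct d\|_1^2}{n}\le\|\vct d\|_2^2\le\ip{\vct h'-\vct h+(M'-M)\vct y}{\vct d}\le\|\vct h'-\vct h+(M'-M)\vct y\|_\infty\|\vct d\|_1 .
\]
This proves (a). Taking the two pairs equal proves uniqueness.

\emph{Computation.} Since $\ip{M\vct y}{\vct y}=0$, the maximum over $\vct a\in K$ of the left side of~\eqref{eq:vi} is
\[
g(\vct y)=\|\vct y\|_2^2-\ip{\vct h}{\vct y}+\sum_{i=1}^3\max_{p\in A_i}(\vct h+M\vct y-\vct y)_p .
\]
The choice $\vct a=\vct y$ shows that $g\ge0$ on $K$, and $g$ vanishes exactly at the solution. The solution is therefore the $\vct y$-part of every minimizer of
\[
\begin{aligned}
\min_{\vct y,w_1,w_2,w_3}\quad&\|\vct y\|_2^2-\ip{\vct h}{\vct y}+w_1+w_2+w_3\\
\text{subject to}\quad&\vct y\in K,\qquad w_i\ge(\vct h+M\vct y-\vct y)_p\quad(i=1,2,3,\ p\in A_i).
\end{aligned}
\]
This is a feasible convex quadratic program with value zero, so Lemma~\ref{lem:qp} gives (b).
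\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:repair}]
Existence and uniqueness follow from Lemma~\ref{lem:skew}. Write $\vct y=\vct y^{(t)}$. Using $\ip{M_t\vct y}{\vct y}=0$, we can rearrange~\eqref{eq:repair} as
\[
\ip{\vct h_t}{\vct a-\vct y}+\ip{\vct a}{M_t\vct y}\le\ip{\vct y}{\vct a-\vct y}.
\]
By~\eqref{eq:data}, the left side is the left side of~\eqref{eq:certificate}. The right side is at most $\ip{\vct y}{\vct a}\le3$, since each of the three blocks contributes at most one.
\end{proof}

\subsection{Proofs for the Potential Function}\label{subsec:proof-potential}

Fix $\vct\lambda$ and write $\vct x=\vct x(\vct\lambda)$. The only property of the profiles $\vct y^{(t)}\in K$ used in this subsection is~\eqref{eq:certificate}.

\begin{lemma}[Initial Value]\label{lem:initial}
We have $\Phi_1\le N^3\,U(\vct x;\vct x,\vct x)$.
\end{lemma}

\begin{proof}
By trilinearity,
\[
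N^3\,U(\vct x;\vct x,\vct x)=\sum_{(p,q,r)\in\{1,\dots,N\}^3}U(\vct y^{(p)};\vct y^{(q)},\vct y^{(r)}),
\]
and every term is nonnegative. For each choice of rounds $r<t<s$, keep the four ordered triples
\[
(s,t,r),\quad(s,r,t),\quad(t,s,r),\quad(t,r,s),
\]
and discard all other terms. No triple is kept twice. By symmetry in the last two arguments, these four contribute
\[
2U(\vct y^{(s)};\vct y^{(t)},\vct y^{(r)})+2U(\vct y^{(t)};\vct y^{(s)},\vct y^{(r)}).
\]
Summing over $r<t$ and $s>t$ gives $W_t$, by~\eqref{eq:linearized} and~\eqref{eq:W}. Since $H_1=0$, we have $\Phi_1=\sum_tW_t$.
\end{proof}

\begin{lemma}[Change of the Potential]\label{lem:drift}
For $1\le t<N$, we have $\Phi_t-\Phi_{t+1}\ge-3/(N-t+1)$.
\end{lemma}

\begin{proof}
Put $\tau=N-t$, $\vct y=\vct y^{(t)}$, and $\vct z=\vct z^{(t+1)}\in K$. Then $\vct z^{(t)}=(\vct y+\tau\vct z)/(\tau+1)$. Linearity, \eqref{eq:W}, and~\eqref{eq:history} give
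\begin{align*}
H_t(\vct z^{(t)})&=H_t(\vct z)+\frac{H_t(\vct y)-H_t(\vct z)}{\tau+1},\\
W_t&=\tau\bigl[Q_t(\vct z,\vct y)+Q_t(\vct y,\vct z)\bigr],\\
H_{t+1}(\vct z)&=H_t(\vct z)+2\tau\,Q_t(\vct z,\vct y).
\end{align*}
Add the first two identities and subtract the third. Since $\kappa_t=\tau(\tau+1)$,
\begin{align*}
\Phi_t-\Phi_{t+1}&=H_t(\vct z^{(t)})+W_t-H_{t+1}(\vct z)\\
&=-\frac1{\tau+1}\Bigl\{H_t(\vct z)-H_t(\vct y)+\kappa_t\bigl[Q_t(\vct z,\vct y)-Q_t(\vct y,\vct z)\bigr]\Bigr\}.
\end{align*}
The expression in braces is at most $3$, by the certificate~\eqref{eq:certificate} with $\vct a=\vct z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
Fix any $\vct a\in K$.

\emph{The payoff of the output.} We have $W_N=0$ and $\vct z^{(N)}=\vct y^{(N)}$, so $\Phi_N=H_N(\vct y^{(N)})$. Since $\kappa_N=0$, the certificate of the last round gives $\Phi_N\ge H_N(\vct a)-3$. Combining this with Lemmas~\ref{lem:initial} and~\ref{lem:drift}, and expanding $H_N$ by~\eqref{eq:history}, we get
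\begin{equation}\label{eq:payoff}
N^3\,U(\vct x;\vct x,\vct x)\ge H_N(\vct a)-3N=\sum_{t=1}^N2(N-t)\,Q_t(\vct a,\vct y^{(t)})-3N .
\end{equation}

\emph{The payoff of the deviation.} Group the pairs of opponents' rounds by the later one. This gives
\begin{equation}\label{eq:deviation}
N^2\,U(\vct a;\vct x,\vct x)=\sum_{t=1}^NQ_t(\vct a,\vct y^{(t)})+\sum_{t=1}^NU(\vct a;\vct y^{(t)},\vct y^{(t)})\le\sum_{t=1}^NQ_t(\vct a,\vct y^{(t)})+N .
\end{equation}

\emph{The difference.} Multiply~\eqref{eq:deviation} by $N$ and subtract~\eqref{eq:payoff}:
\[
N^3\bigl[U(\vct a;\vct x,\vct x)-U(\vct x;\vct x,\vct x)\bigr]\le\sum_{t=1}^N(2t-N)\,Q_t(\vct a,\vct y^{(t)})+N^2+3N .
\]
By~\eqref{eq:Q-range}, the terms with $t\le N/2$ are nonpositive. Write $N=2J$ and $t=J+j$. The remaining terms sum to at most
\[
\sum_{j=1}^J2j\cdot2(J+j-1)=\frac23J(J+1)(5J-2)=\frac5{12}N^3+\frac12N^2-\frac23N .
\]
Therefore
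\[
U(\vct a;\vct x,\vct x)-U(\vct x;\vct x,\vct x)\le\frac5{12}+\frac3{2N}+\frac7{3N^2}\le\frac5{12}+\frac2N,
\]
where the last step uses $N\ge6$. Maximize over $\vct a$ and apply~\eqref{eq:weighted-regret}.
\end{proof}

\subsection{Stability of a Run}

\begin{proof}[Proof of Proposition~\ref{prop:lipschitz}]
Use primes for the run with weights $\vct\lambda'$. For $1\le t\le N+1$, let $D_t$ be the largest of $\|\vct\lambda-\vct\lambda'\|_\infty$ and the distances $\|\vct y^{(r)}-\vct y'^{(r)}\|_1$ with $r<t$. We show that $D_{t+1}\le CD_t$.

For an action $p$, the definitions~\eqref{eq:linearized}, \eqref{eq:data}, and~\eqref{eq:history} give
\begin{align*}
(\vct h_t)_p&=\sum_{q<r<t}4(N-r)\,U_{\vct\lambda}(\vct e_p;\vct y^{(r)},\vct y^{(q)}),\\
(M_t\vct y^{(t)})_p&=2\kappa_t\sum_{q<t}\bigl[U_{\vct\lambda}(\vct e_p;\vct y^{(t)},\vct y^{(q)})-U_{\vct\lambda}(\vct y^{(t)};\vct e_p,\vct y^{(q)})\bigr].
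\end{align*}
The absolute values of the coefficients sum to at most $2N^3$ in the first line and at most $4N^3$ in the second. The formulas for $(\vct h_t')_p$ and $(M_t'\vct y^{(t)})_p$ are obtained by putting primes on $\vct\lambda$ and on the profiles of rounds before $t$. All arguments have $\ell_1$-norm at most $3$. By~\eqref{eq:form-lip}, each value of $U$ changes by at most $27D_t$, so
\[
\|\vct h_t'-\vct h_t+(M_t'-M_t)\vct y^{(t)}\|_\infty\le162N^3D_t .
\]
Lemma~\ref{lem:skew}(a) now gives $\|\vct y^{(t)}-\vct y'^{(t)}\|_1\le CD_t$. As $C\ge1$, it follows that $D_{t+1}\le CD_t$.

Since $D_1=\|\vct\lambda-\vct\lambda'\|_\infty$, induction and averaging over the rounds yield
\[
\|\vct x(\vct\lambda)-\vct x(\vct\lambda')\|_1\le D_{N+1}\le C^N\|\vct\lambda-\vct\lambda'\|_\infty .
\]
Finally, for $\vct x,\vct x'\in K$, replacing one player's strategy at a time shows that $|u_i(\vct x)-u_i(\vct x')|\le\|\vct x-\vct x'\|_1$. The same bound holds for the payoff of any fixed deviation, and hence for the best one. Thus $|r_i(\vct x)-r_i(\vct x')|\le2\|\vct x-\vct x'\|_1$.
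\end{proof}

\subsection{Number of Runs and Bit Complexity}

\begin{proof}[Proof of Proposition~\ref{prop:runtime}]
The number $N$ is a constant, and $n=O(B)$. The number of runs is $|\Lambda_G|=(G+1)(G+2)/2=O_\delta(n^{2N})$, and each $\vct\lambda\in\Lambda_G$ has $O_\delta(\log n)$ bits.

Consider one run. Let $L_t$ be the total bit length of the game, of $\vct\lambda$, and of $\vct y^{(1)},\dots,\vct y^{(t-1)}$. Each entry of $\vct h_t$ and $M_t$ is a sum of $O_\delta(B)$ terms. Each term is the product of an integer bounded in terms of $N$ and at most four stored rationals. These entries can therefore be computed in time polynomial in $L_t$. By Lemma~\ref{lem:skew}(b), so can $\vct y^{(t)}$.

Consequently there is a polynomial $P$, depending only on $\delta$, such that round $t$ takes time at most $P(L_t)$ and $L_{t+1}\le P(L_t)$. We have $L_1=O_\delta(B)$, and $P$ is composed only $N$ times. Hence the run takes time $B^{O_\delta(1)}$. Forming the average and evaluating its regrets also takes polynomial time.
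\end{proof}

\subsection{Sharpness of the Constant}

The next example is not needed for Theorem~\ref{thm:main}. It shows that Subsection~\ref{subsec:proof-potential} extracts everything that the certificates imply about the average profile.

\begin{proposition}[The Certificates Do Not Imply Less Than $5/12$]\label{prop:sharp}
Let $N$ be even and $\vct\lambda=(1/3,1/3,1/3)$. There are a three-player game and profiles $\vct y^{(1)},\dots,\vct y^{(N)}$ that satisfy~\eqref{eq:certificate} with right side zero, and whose average gives every player regret at least $5/12-3/N$.
\end{proposition}

\begin{proof}
Give each player the actions $1,\dots,N$. A player who chooses $p$ against $q$ and $r$ receives $\varphi(p;q,r)=1$ if
\[
p>N/2,\qquad\max\{q,r\}>N/2,\qquad p\ge\min\{q,r\},
\]
and receives zero otherwise. Let $\vct y^{(t)}$ be the profile in which everyone chooses $t$.

For every $p$, we have
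\[
\varphi(p;r,q)\le\varphi(t;r,q)\quad(q<r<t),\qquad\qquad\varphi(p;t,r)\le\varphi(t;p,r)\quad(r<t).
\]
Indeed, if the first left side is one, then $t>r>N/2$. If the second left side is one, then $p,t>N/2$. In each case the right side is one as well. For a pure profile $\vct a=(p_1,p_2,p_3)$,
\[
U(\vct a;\vct y^{(r)},\vct y^{(q)})=\tfrac13\sum_i\varphi(p_i;r,q),\qquad
U(\vct y^{(t)};\vct a,\vct y^{(r)})=\tfrac13\sum_i\varphi(t;p_i,r).
\]
The two inequalities thus give $H_t(\vct a)\le H_t(\vct y^{(t)})$ and $Q_t(\vct a,\vct y^{(t)})\le Q_t(\vct y^{(t)},\vct a)$. By linearity these extend to all $\vct a\in K$.

In the average profile everyone plays uniformly, and action $N$ earns $3/4$. A tie between two actions occurs with probability at most $3/N$. If there is no tie, a player earns one exactly when her action is not the smallest and the median exceeds $N/2$. Conditional on no tie, this has probability $\frac23\cdot\frac12$. Her regret is therefore at least $3/4-1/3-3/N$.
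\end{proof}

\begin{remark}[Scope of the Example]
The example concerns the inequalities used in the analysis. It is not a lower bound for other algorithms, nor for the regularized solutions that Algorithm~\ref{alg:main} selects.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have shown that three-player games admit polynomial-time approximate Nash equilibria with error $5/12+\delta$. This is below both the previous guarantee and the limit $1/2$ of one-player extension. Retaining dual certificates across repairs, which was introduced for games with very many players, is thus effective for three players as well, once each repair is its own certificate and the player weights are balanced across runs.

The optimal constant remains open. Our certificates say nothing about the player who draws the earliest round, an event that accounts for $1/3$ of the bound. It would be interesting to know whether the remaining $1/12$ can be removed, and whether the running time can be made polynomial in $1/\delta$.

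\section*{AI Methodology}
The results and text of this paper were produced by an AI system. No proof relies on computer calculation.

\end{document}
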